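# Entropy limit of the ³¹P polarization in optically pumped InP and its attainment by nonselective pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest ³¹P polarization that rf pulses can extract from optically pumped InP is determined exactly in a model with nearest-neighbor In–P scalar coupling, where the pulses select nothing but the isotope. We prove that (i) the supremum equals the entropy bound and is approached by sequences independent of the crystal size, without field gradients, quadrupolar splittings or resets. (ii) If In and P are pumped to the same population ratio between adjacent levels, the supremum is 100% whenever the pumped ³¹P polarization exceeds about 25.1%, well below the 40% reported for InP:Fe. (iii) Under the same condition, two composite pulses lasting 16 ms raise 40% to more than 69.7%. The proof of (i) shows that the natural ¹¹³In disorder makes almost every nucleus addressable. The results are discussed in terms of the interactions omitted from the model. No experiment or simulation is reported.

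## I. INTRODUCTION

A solid-state NMR quantum computer needs nearly pure nuclear spins, and optically pumped InP has been proposed as their source [1,2]. Goto *et al.* optimized the pumping of InP:Fe and estimated a ³¹P polarization of about 40% [3]. They also found that ¹¹⁵In builds up on the same time scale. Later work examined In–P cross polarization [4] and measured absolute polarizations [5]. Improved pumping has reached 65% in InP quantum dots [6] and more than 95% in GaAs dots [7].

Another route is to leave the pumping unchanged and move the remaining entropy of ³¹P into indium, whose spin 9/2 has room for it. Entropy bounds on such transfers are well known [8]. Schulman and Vazirani showed that they can be reached in a purpose-built chain of qubits [9], and the optimum is known when arbitrary unitaries are allowed [10]. These results do not apply to InP, because (1) all nuclei of one isotope resonate together, (2) each nucleus has four equivalent neighbors, and (3) cubic symmetry leaves the ten indium levels equally spaced, so that a pulse can only rotate the spin. Such restrictions can matter. Symmetry imposes its own limits on cooling [11], and a globally driven spin network can fail to be controllable even when its graph has no symmetry [12].

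In this paper, we prove that these restrictions cost no polarization in natural InP with scalar In–P coupling. The construction builds on global control [13] and on the proposal of Vollbrecht, Solano and Cirac to use random defects as pointers in optical lattices [14]. To our knowledge, the new results are the addressing of almost all sites of a crystal through its isotope disorder, the resulting attainment of the entropy bound at size-independent duration, and the short sequence of Sec. IV C.

## II. OPTICALLY PUMPED NUCLEAR SPINS IN InP

Let $\mathbf I_i$ be the indium spins ($I=9/2$) and $\mathbf S_j$ the ³¹P spins ($S=1/2$). Pumping fixes the population ratio of adjacent nuclear levels [15], so we take the initial state to be

$$
\rho_0\propto\exp\Big(\alpha_I\sum_i I_i^z+\alpha_S\sum_j S_j^z\Big). \tag{1}
$$

The ³¹P polarization $p$ is the crystal average of $2\langle S_j^z\rangle$. Initially it is $p_0=\tanh(\alpha_S/2)$. A $\pi$ pulse reverses either sign, so we assume $\alpha_I,\alpha_S\ge0$.

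Saturated pumping through a contact hyperfine coupling gives $\alpha_I=\alpha_S$. We call this *equal pumping*. Ordinary Hartmann–Hahn contact then gives no gain, since it conserves the total spin along the locking fields. In InP:Fe the two species respond differently to the helicity [3], and a dipolar hyperfine coupling has been inferred [4]. We therefore keep $\alpha_I$ and $\alpha_S$ independent, except in numerical examples.

Summing the geometric series, the entropy of a $d$-level spin in Eq. (1) is

$$
s_d(\alpha)=g(\alpha)-g(d\alpha),\qquad g(x)=\frac{x}{e^x-1}-\ln(1-e^{-x}). \tag{2}
$$

The entropy per In–P pair is $s=s_{10}(\alpha_I)+s_2(\alpha_S)$. We also write

$$
h(p)=-\frac{1+p}{2}\ln\frac{1+p}{2}-\frac{1-p}{2}\ln\frac{1-p}{2}.
$$

## III. MODEL DETAILS

The crystal is a zinc-blende block of $N=L^3$ primitive cells, with cubic lattice constant $a_0$. Each indium site is independently ¹¹³In with probability $c=0.043$ and ¹¹⁵In otherwise. Both isotopes have spin 9/2. The arrangement is fixed and unknown.

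Fast magic-angle spinning removes the dipolar and pseudodipolar couplings. We keep the dominant remaining term,

$$
H_J=2\pi J\sum_{\langle ij\rangle}I_i^zS_j^z\qquad(\hbar=1), \tag{3}
$$

where the sum runs over In–P bonds. The measured magnitude of $J$ is $225\pm10$ Hz [16]. Its sign is immaterial, and we take it positive. Relaxation and homonuclear scalar couplings are omitted until Sec. V.

A *pulse* is an instantaneous rotation of all nuclei of one isotope. The two indium resonances are 0.13 MHz apart at 6.35 T, so they can be driven separately. A *sequence* is a finite list of pulses and delays. The couplings of the two indium isotopes differ by 0.2%. Inverting ¹¹⁵In for a suitable fraction of each delay makes them exactly equal, and we assume this is done. Overall phases are ignored.

## IV. RESULTS

### A. Limit of the ³¹P polarization

**Theorem.** Define $p_{\max}\in[0,1]$ by

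$$
h(p_{\max})=\max\{0,\ s-\ln10\}. \tag{4}
$$

(a) No unitary operation on the nuclei gives $p>p_{\max}$.

(b) For every $\delta>0$ there is a sequence, independent of $N$ and of the isotope arrangement, that gives $p\ge p_{\max}-\delta$ for all sufficiently large $N$. Here $p$ is averaged over the arrangements.

A fixed sequence has a finite range, so by the law of large numbers this average is also the value in a single large crystal.

Part (a) is the usual entropy argument [8,9]. A unitary conserves the total entropy $Ns$. Subadditivity and the concavity of $h$ give

$$
Ns\le N\ln10+\sum_jh(2\langle S_j^z\rangle)\le N\ln10+Nh(p).
$$

Since $h$ decreases on $[0,1]$, we obtain $p\le p_{\max}$. Part (b) is proved in Sec. IV B.

Table I evaluates Eq. (4) for equal pumping. Complete polarization can be approached exactly when $s\le\ln10$, that is, for $\alpha\ge0.513$ or $p_0\ge25.1\%$ to three figures. At $p_0=40\%$ we have $s=1.804$, compared with $\ln10=2.303$. For weak pumping, expansion of Eq. (4) gives $p_{\max}\simeq\sqrt{34}\,p_0$. If equal pumping is not assumed, a ³¹P polarization of 40% can be made complete provided $\alpha_I$ exceeds about 0.482, which corresponds to $\langle I^z\rangle/I\approx0.66$.

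**TABLE I.** ³¹P polarization for equal pumping. The pair operation is defined in Sec. IV B 5.

| Pumped value $p_0$ | Pair operation | Limit $p_{\max}$ |
|---|---|---|
| 10% | 46% | 54% |
| 20% | 77% | 91% |
| 25.1% | 86% | 100% |
| 40% | 97% | 100% |

### B. Attainment of the limit

We first convert the isotope disorder into addresses. The addresses divide the crystal into blocks, and the entropy is then compressed within each block.

#### 1. Addressing by parity

Consider a set $C$ of sites, which may depend on the isotope arrangement. We call $C$ *addressable* if, for every $G\in SU(2)$, some sequence applies $G$ to each spin in $C$ and leaves all other spins unchanged. The sequence must be the same for all arrangements and crystal sizes. The three isotopes are addressable by definition.

Let $AC$ be the set of sites with an odd number of neighbors in $C$. Thus $A$ is the adjacency operator modulo 2.

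**Lemma 1.** Complements, intersections and unions of addressable sets are addressable, and so is $AC$ when $C$ is. If $C$ and $C'$ are addressable sets of In and P sites, respectively, a sequence realizes

$$
V_{C,C'}(\theta)=\exp\Big(-i\theta\sum_{\langle ij\rangle,\ i\in C,\ j\in C'}I_i^zS_j^z\Big) \tag{5}
$$

for any real $\theta$.

*Proof.* For the complement, apply $G$ to all spins and $G^{-1}$ to $C$.

For an intersection, write $G=G_1G_2G_1^{-1}G_2^{-1}$. Here $G_1$ rotates about the axis of $G$ by half its angle, and $G_2$ is a $\pi$ rotation about a perpendicular axis. Apply the $G_1$ factors to one set and the $G_2$ factors to the other. They cancel outside the intersection. Unions follow from these two operations.

For Eq. (5), use four equal delays. Run through the four choices of inverting or not inverting the In spins outside $C$ and the P spins outside $C'$. All terms commute, and only bonds from $C$ to $C'$ survive. Inverting every In spin reverses the sign of $\theta$.

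Finally, both spins are half-integer. Inserting the eigenvalues gives

$$
e^{-2\pi iI^zS^z}=i\,e^{-i\pi I^z}e^{-i\pi S^z}. \tag{6}
$$

Let $C$ consist of In sites, let $C'$ be all P sites, and put $V=V_{C,C'}(2\pi)$. By Eq. (6), $V$ is a product of single-spin rotations. It rotates a P spin by $\pi$ about $z$ exactly when that spin lies in $AC$. If $X(\theta)$ rotates all P spins about $x$, then

$$
V^{-1}X(-\theta/2)\,V\,X(\theta/2)
$$

rotates $AC$ by $\theta$ and acts trivially elsewhere. The same holds for $y$, and Euler angles give every $G$. Exchanging the species treats a set of P sites. A general set is split into its two species. ∎

Equation (6) is the odd–even effect familiar from NMR multiplet editing. Degree parity has also been used to split the control algebra of qubit graphs [17].

#### 2. Names from the isotope disorder

In this subsection and the next, probabilities refer to the infinite crystal. Every construction has a fixed range, so the finite crystal differs only in a surface layer whose weight vanishes as $N\to\infty$.

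Let $E$ be the set of ¹¹³In sites. The *name* of a site lists its species and whether it belongs to each of $E,AE,\dots,A^{2T-1}E$. By Lemma 1, the sites with any given name form an addressable set.

**Lemma 2.** Two distinct sites have the same name with probability at most $(1-c)^T$.

*Proof.* We may assume that the sites $v,w$ have the same species. Work over $\mathbb F_2$, and let $e_v$ be the indicator of $v$. Equal names require

$$
\langle A^t(e_v+e_w),\,1_E\rangle=0
$$

for the $T$ values of $t<2T$ at which $A^t(e_v+e_w)$ lies on the In sublattice.

Represent finitely supported functions on each sublattice by Laurent polynomials in $x,y,z$. Then $A$ multiplies by $f=1+x+y+z$ in one direction and by $\bar f=1+x^{-1}+y^{-1}+z^{-1}$ in the other. This ring has no zero divisors. The $T$ vectors are therefore $u(f\bar f)^l$, with $u\ne0$ and $l=0,\dots,T-1$. Their highest powers of $x$ are all different, so they are linearly independent.

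Gaussian elimination now gives $T$ pivot sites. Once the other isotopes are fixed, each pivot has only one allowed isotope, which occurs with probability at most $1-c$. ∎

A *local rule* gives each site a label from a finite set. The label depends only on the isotopes within a fixed distance, and it is unchanged when the site and the arrangement are moved together by a space-group operation.

**Lemma 3.** For any local rule and any $\eta>0$, there is a labeling by addressable sets that agrees with the rule at each site with probability at least $1-\eta$.

*Proof.* We use a parity version of graph color refinement. Let $\mu_0(v)$ be the name of $v$. Let $\mu_{r+1}(v)$ consist of $\mu_r(v)$ and the list of values of $\mu_r$ that occur an odd number of times among the neighbors of $v$. Each $\mu_r$ has finitely many possible values, and its level sets are addressable by Lemma 1.

Let $B_r(v)$ be the set of sites within $r$ bonds of $v$, and suppose their names are all different. Then no neighbor is lost from the parity lists that enter $\mu_r(v)$. By induction, $\mu_r(v)$ determines the names along every walk of length $r$ from $v$. It therefore determines the graph $B_r(v)$, with its species and isotopes.

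The graph in turn determines the geometry. Number the four bond directions. The only linear relation among the four In→P bond vectors is that their sum vanishes. Hence a six-membered ring uses the directions in the order $a,b,e,a,b,e$, with $a,b,e$ distinct.

Suppose the directions at a site are known, and follow bond $a$ and then another bond. Two rings contain this path. They return to the starting site along the two directions that the path has not used, which identifies the direction of the second bond. A numbering of the bonds at $v$ thus propagates outward. It fixes all positions in $B_{r-3}(v)$ up to a permutation of the four directions, which is an element of the site group $T_d$.

Choose $r$ so that $B_{r-3}(v)$ contains the range of the rule. The label is then a fixed function of $\mu_r(v)$ whenever the names in $B_r(v)$ are distinct. Extend this function to the other values of $\mu_r$ arbitrarily, respecting the species. By Lemma 2 it fails with probability at most $|B_r|^2(1-c)^T$. Since $r$ does not depend on $T$, this is below $\eta$ for large $T$. ∎

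#### 3. Division of the crystal into tiles

Let $K$ be a block of $n\times n\times n$ primitive cells, with $n\ge2$ and an In site at the origin. It is connected and contains $k=n^3$ pairs. A *tile* is an image of $K$ under a space-group operation.

**Lemma 4.** For every $\eta>0$ there is a local rule with the following properties. Apart from an expected fraction $\eta$, the sites are covered by disjoint tiles. Each site of a tile is labeled by its position in $K$, and its four neighbors carry four different labels.

*Proof.* We use rare patterns as markers, as is customary in ergodic theory. Put $\mathbf b=a_0(1,2,3)$ and take $R>|\mathbf b|$. A ¹¹³In site $\mathbf r$ is a *marker* if the only other ¹¹³In within distance $R$ lies at $\mathbf r+\gamma\mathbf b$ for some $\gamma\in T_d$. This event has positive probability.

The group $T_d$ permutes the coordinates and changes an even number of signs. Hence $\gamma$ is unique. It also preserves the product of the coordinates, so $-\gamma\mathbf b$ is not in the orbit of $\mathbf b$. The second ¹¹³In is therefore not a marker, and any two markers are more than $R$ apart.

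For $R'\ge R$, let $W_{\mathbf r}$ consist of the points within $R'$ of the marker $\mathbf r$ that are nearer to it than to any other marker. These regions are disjoint and convex, and each contains the open ball of radius $R/2$ about its marker.

Label a site $\mathbf v\in W_{\mathbf r}$ by $\gamma^{-1}(\mathbf v-\mathbf r)$, reduced modulo $n$ times the Bravais lattice so that it lies in $K$. Give all other sites a blank label. This is a local rule of range $R+R'$. It divides each region into periodic copies of $K$. We keep those copies that lie in $W_{\mathbf r}$ together with all their neighboring sites. The four neighbors of a site in such a tile have different labels because $n\ge2$.

A site can be left uncovered in two ways.

(1) It has no marker within $R'$. Sites more than $2R$ apart are markers independently, so this probability tends to zero as $R'\to\infty$ at fixed $R$.

(2) It lies within a distance $\ell=O(na_0)$ of the surface of some $W_{\mathbf r}$. By convexity, such points lie between the copies of $W_{\mathbf r}$ scaled about $\mathbf r$ by $1\pm2\ell/R$. This shell has relative volume $O(\ell/R)$. Enlarging $\ell$ by the diameter of a primitive cell gives the same estimate for the number of sites. The regions are disjoint and bounded in size, so the total fraction is $O(na_0/R)$, uniformly in $R'$.

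Choosing first $R$ and then $R'$ large proves the lemma. ∎

Now apply Lemma 3 to this rule. Call a tile *good* if its sites and their neighbors all receive their correct labels. One wrong label spoils at most five tiles. The expected fraction of sites outside good tiles can therefore be made arbitrarily small.

#### 4. Control within a tile

**Lemma 5.** For every unitary $U$ on $K$, a sequence applies $U$ to all good tiles at once, without coupling them to any other spin.

*Proof.* Rotating the sites with one label rotates exactly one spin in each good tile. Next, take the two labels of a bond of $K$ as the sets in Eq. (5). The neighbors of a tile site have different labels, so exactly that bond is activated in each good tile, and no bond leaving the tile is activated. These operations are exact. Errors elsewhere in the crystal thus never reach a good tile.

It remains to show that single-spin rotations and bond gates generate all unitaries on $K$. Let $\mathfrak g$ be the real span of their Hermitian generators, closed under $-i[\cdot,\cdot]$.

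First consider one bond. Let $\mathcal V$ be the space of Hermitian In operators $Q$ for which $QS^x$, $QS^y$ and $QS^z$ lie in $\mathfrak g$. It contains $1$ and every $\mathbf n\cdot\mathbf I$. The identity

$$
-i[QS^x,Q'S^y]=\tfrac12(QQ'+Q'Q)S^z \tag{7}
$$

and its cyclic permutations show that $\mathcal V$ contains all real polynomials in $\mathbf n\cdot\mathbf I$. These include the projectors onto spin coherent states, which span all Hermitian operators. In addition, $[QS^z,Q'S^z]=[Q,Q']/4$ supplies all traceless In operators. Hence $\mathfrak g$ contains every traceless Hermitian operator on the bond.

Now add the spins of $K$ one at a time. Suppose all traceless operators are available on subsystems $12$ and $23$, where $2$ is a single spin. For traceless factors, the commutators $[X_1Y_2,Y_2'Z_3]$ span all terms $X_1Y_2Z_3$. Also,

$$
[X_1Y_2Z_3,\,X_1'Y_2]=[X_1,X_1']\,Y_2^2\,Z_3 .
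$$

Since $Y_2^2$ has nonzero trace, this supplies the terms $X_1Z_3$. All traceless operators on $123$ are therefore available, and induction covers $K$.

One-parameter groups whose generators generate the Lie algebra of a connected Lie group yield every element of that group as a finite product [18]. This gives $U$ up to a phase. ∎

#### 5. Compression of the entropy

The last step is the standard typical-set compression [9]. Label the basis states of a tile by $x_i=9/2-I_i^z$ and $y_j=1/2-S_j^z$, and put

$$
w=\alpha_I\sum_ix_i+\alpha_S\sum_jy_j .
$$

A basis state has probability $e^{-w}/Z^k$, where $Z$ normalizes one pair. With $\bar w=\langle w\rangle/k$, the entropy per pair is $s=\ln Z+\bar w$.

Part (b) is trivial if $p_{\max}=0$. Otherwise fix $0<p_1<p_{\max}$, and choose $\zeta>0$ such that

$$
s+\zeta<\ln10+h(p_1). \tag{8}
$$

Let $\mathcal T$ be the set of states with $w\le k(\bar w+\zeta)$. Each has probability at least $e^{-k(s+\zeta)}$, so $|\mathcal T|\le e^{k(s+\zeta)}$. By Chebyshev's inequality, $\mathcal T$ has total probability $1-O(1/k)$.

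The number of basis states with ³¹P polarization at least $p_1$ is no less than

$$
10^k\binom{k}{\lfloor k(1-p_1)/2\rfloor}=\exp\{k[\ln10+h(p_1)]-O(\ln k)\}.
$$

By Eq. (8), this exceeds $|\mathcal T|$ for large $k$. Some permutation $U$ of the basis therefore maps $\mathcal T$ into these states, and Lemma 5 applies it to every good tile. If an expected fraction $\eta$ of the P sites lies outside good tiles, then

$$
p\ge p_1-O(1/k)-2\eta .
$$

Choose $p_1$, $n$, $R$, $R'$ and $T$ in this order, and then let $N$ grow. None of these choices depends on $N$ or on the arrangement. This proves part (b). ∎

A simple choice of $U$ shows where the gain comes from. Write $x=5x'+x''$, with $x'\in\{0,1\}$ and $x''\in\{0,\dots,4\}$. The variable $x'$ is a virtual qubit [19] with population ratio $e^{-5\alpha_I}$. Exchanging it with the P spin of the same primitive cell gives polarization $\tanh(5\alpha_I/2)$. This is the pair operation of Table I.

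### C. A short sequence

The sequences above are extremely long. A substantial gain is also possible with two composite pulses that make no use of the isotope disorder:

(1) Invert each In spin that has at least one P neighbor pointing down.

(2) Invert each P spin for which the sum $M$ of $I^z$ over its four neighbors satisfies $M\le-12$.

#### 1. Construction of the pulses

While one species is pulsed, the $z$ components of the other are conserved. Each pulsed spin then precesses at $J$ times the sum of its neighbors' $z$ components. This sum takes $\kappa$ consecutive integer values, with $\kappa=5$ for In and $\kappa=37$ for P. During a delay $1/(\kappa J)$, a spin whose sum is $l$ precesses by $\phi_l=2\pi l/\kappa$.

The Fejér kernel

$$
F(\phi)=\left[\frac{\sin(\kappa\phi/2)}{\kappa\sin(\phi/2)}\right]^2
$$

is a nonnegative trigonometric polynomial of degree $\kappa-1$. It satisfies $F(\phi_l-\phi_{l'})=\delta_{ll'}$ and $\sum_lF(\phi-\phi_l)=1$. For any chosen set $\Lambda$ of sums,

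$$
\beta(\phi)=e^{i(\kappa-1)\phi}\sum_{l\in\Lambda}F(\phi-\phi_l) \tag{9}
$$

is thus a polynomial in $e^{i\phi}$ of degree at most $2\kappa-2$, with $|\beta|\le1$.

The Shinnar–Le Roux theorem [20] states that every polynomial of degree at most $D$ with modulus at most 1 on the unit circle is, up to a phase, the off-diagonal Cayley–Klein parameter of $D+1$ hard pulses separated by $D$ equal delays. With Eq. (9), the net rotation reverses the $z$ axis for $l\in\Lambda$ and preserves it otherwise. This holds for any spin quantum number.

Both steps therefore permute the basis states exactly, up to phases that do not affect the diagonal state (1). Their total duration is $(8/5+72/37)/J\approx16$ ms.

#### 2. Resulting polarization

Take equal pumping with $p_0=0.4$, so that $q=e^{-\alpha}=3/7$ and a P spin points down with probability $0.3$.

Consider a bulk P spin. If it points down, step (1) inverts all four of its neighbors. If it points up, each neighbor is inverted with probability $u=1-0.7^3=0.657$. These four events are independent, because the lattice has no four-membered rings.

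Let $\pi_l$ be the probability that $M\le-12$ when $l$ neighbors have been inverted. The final probability that the spin points down is exactly

$$
\epsilon=0.3(1-\pi_4)+0.7\sum_{l=0}^4\binom4l u^l(1-u)^{4-l}\pi_l . \tag{10}
$$

The four initial values $x_1,\dots,x_4$ are independent, with probabilities proportional to $q^x$ on $\{0,\dots,9\}$. We bound the $\pi_l$ in three cases.

For $l=4$, the condition is $x_1+\dots+x_4\le6$, so

$$
\pi_4\ge(1-q)^4\sum_{t=0}^6\binom{t+3}{3}q^t>0.920 .
$$

For $l=3$, the condition is $x_4\ge3+x_1+x_2+x_3$, where spin 4 is the one not inverted. Since $\Pr(x\ge t)\le q^t$,

$$
\pi_3\le q^3\langle q^x\rangle^3=q^3\left(\frac{1+q^{10}}{1+q}\right)^3<0.0271 .
$$

For $l\le2$, any two specified uninverted neighbors must have $x+x'\ge12$, because no value exceeds 9. Comparison with untruncated geometric variables gives

$$
\pi_l\le q^{12}[1+12(1-q)]<0.0004 .
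$$

The coefficient of $\pi_4$ in Eq. (10) is $-(0.3-0.7u^4)<0$. Inserting the three bounds gives

$$
\epsilon<0.3-0.15600+0.00739+0.00012<0.15152 .
$$

Keeping one more digit in the first bound, $\pi_4>0.9208$, lowers this to $\epsilon<0.1514$. Hence

$$
p=1-2\epsilon>0.697 . \tag{11}
$$

## V. DISCUSSION

The main omission from Eq. (3) is the homonuclear scalar coupling, which is of order 10 Hz between ³¹P nuclei [4,21] and is also present between indium nuclei. Spinning does not remove it. It will degrade Eq. (11), and we have not estimated by how much.

Such terms do not, however, change the limit $p_{\max}$. Let $H=H_J+H'$, where $H'$ is any known time-independent sum of terms acting on In alone or on P alone. This includes static quadrupolar interactions. Let $H^{I}$, $H^{S}$ and $H^{IS}$ be the results of conjugating $H$ by $\pi$ pulses on In, on P, and on both. Then

$$
H_J=\tfrac14\left(H-H^{I}-H^{S}+H^{IS}\right). \tag{12}
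$$

In a finite crystal, recurrence allows backward evolution under $H$ to be approximated by forward evolution. This can be done simultaneously for the finitely many isotope arrangements. The Trotter formula and Eq. (12) then approximate every delay under $H_J$ to any accuracy. Both parts of the Theorem therefore survive, except that the sequence now depends on $N$. Whether a size-independent sequence exists in this case remains open.

The initial state can also be generalized. The compression requires only that $\mathcal T$ have probability close to 1. It works for any state whose tile averages of $I^z$ and $S^z$ concentrate at values at least as large as those of Eq. (1). Short-range correlations, such as the dipolar order reported for pumped indium [22], therefore do not prevent it.

Adiabatic transfer through a dipolar reservoir [23] is the traditional way to exchange entropy between species, and its analysis assumes a spin temperature throughout the process. The present proof needs no such assumption. Its cost is the duration, which is finite and independent of $N$ but far beyond realistic coherence times. The Theorem should thus be read as the exact limit of this type of control, and Sec. IV C as the candidate for an experiment.

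Finally, the numerical examples take $p_0=40\%$ from Ref. [3] and assume equal pumping, which that work did not establish. The frequency-shift method of Ref. [5] offers a way to determine the absolute polarizations that enter Eq. (4). The pumping mechanism itself, including its dependence on photon energy and helicity, is not addressed here.

## VI. CONCLUSION

We have determined the largest ³¹P polarization that nonselective pulses can produce from optically pumped InP with nearest-neighbor scalar coupling. It equals the entropy bound of Eq. (4), and the random ¹¹³In nuclei supply all the addressing needed to approach it at a duration independent of the crystal size.

For equal pumping, a ³¹P polarization just above 25% is already sufficient to approach 100%. Starting from the reported 40%, an explicit 16 ms sequence exceeds 69.7% in the same model.
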